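\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bx}[1]{\langle #1\rangle}

\begin{document}

\title[Rado numbers of linear systems]{Rado numbers of linear systems are at most exponential in a quasipolynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer matrix $A$, let $\mathfrak{R}_A(r)$ be the length of the longest initial interval of $\N$ that can be coloured with $r$ colours without a monochromatic solution to $Ax=0$. Sanders proved that $\mathfrak{R}_A(r)\leq\exp(\exp(r^{O_A(1)}))$ whenever $A$ is partition regular. Under the same hypothesis we prove that $\mathfrak{R}_A(r)\leq\exp(\exp(\log^{O_A(1)}2r))$.
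\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an integer matrix. The \textbf{Rado number} $\mathfrak{R}_A(r)$ is the supremum of those $N$ for which $[N]:=\{1,\dots,N\}$ can be split into $r$ classes, none containing all the coordinates of a solution to $Ax=0$. If it is finite for every $r$ then $A$ is \textbf{partition regular}. Sanders \cite[Theorem 1.1]{San} showed that in this case $\mathfrak{R}_A(r)\leq\exp(\exp(r^{O_A(1)}))$. We replace the power of $r$ by a power of $\log r$.

\begin{theorem}\label{thm.mn}
Suppose that $A$ is a partition regular integer matrix and $r\geq2$. Then
\[
\mathfrak{R}_A(r)\leq\exp(\exp(\log^{O_A(1)}2r)).
\]
\end{theorem}

Unless the constant vectors are solutions, colouring by intervals whose endpoints have ratio close to $1$ shows that $\mathfrak{R}_A(r)\geq\exp(\Omega_A(r))$; compare \cite[Theorem 5]{FK}. So $\log\mathfrak{R}_A(r)$ is at least linear, and the upper bound for it falls from exponential to quasipolynomial. The natural goal is a polynomial upper bound, and we do not reach it.

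Sanders, like Shkredov \cite{Shk} and Chapman and Prendiville \cite{CP}, increases the sum over the colours of their largest densities on a translate of a progression. We use the same quantity. There are at least $r$ increments, and each replaces the length of the progression by a small power of itself. This is the source of the second exponential, and a better inverse theorem does not by itself remove it. Our main step is to show that two consecutive blocks of increments can be rewritten as a single block of the same shape. The rewriting is expensive, but $T$ increments need only $O(\log T)$ rounds of it.

The plan of sampling grids inside a polynomial cell, and carrying what is found there back to the ambient box, comes from OpenAI's work on Szemer\'edi's theorem \cite{OAI}. We use no result from that paper. The only deep input is the inverse theorem of Leng, Sah and Sawhney \cite{LSS1}. Our main tool, Proposition \ref{prop.global}, is an integer relative of the low-degree test of Arora and Sudan \cite{AS} and of the extension theorem of Kazhdan and Ziegler \cite{KZ}. The ambiguity that has to be resolved in its proof is also met by Prendiville \cite{Pre}.

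\subsection*{Earlier bounds on Rado numbers}
For a single equation Cwalina and Schoen \cite{CS} proved a singly exponential bound, and Sanders \cite{San2} has improved this to $\exp(r^{2+o(1)})$. Chapman and Prendiville \cite{CP} proved the doubly exponential bound for Brauer configurations, independently of \cite{San}, with $\exp(\exp(r^{1+o(1)}))$ for those with four points. Prendiville \cite{Pre} removed an exponential for the four-point configuration in $\mathbb{F}_3^n$. For van der Waerden's theorem a bound of the shape in Theorem \ref{thm.mn} follows from \cite{LSS2}, and a much stronger one from \cite{OAI}. These two are density theorems, so they do not apply to systems which are not translation invariant. For general systems we know of no earlier improvement on \cite{San}.

\subsection*{Variable conventions}
The letters $m,p,c$ are reserved for Deuber's parameters, and $s$ is a bound, depending on them, for the degrees of all polynomials. Implied constants may depend on these four numbers. We put $\bx{N}:=\Z\cap[-N,N]$ and $e(x):=\exp(2\pi ix)$, and $\|x\|$ is the distance from $x$ to $\Z$. A \textbf{form} is a real homogeneous polynomial, and $P^{(i)}$ is the part of $P$ of degree $i$. A \textbf{box} is a product of integer intervals.

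\subsection*{Asymptotic notation}
A large parameter $\Delta$ is fixed throughout, and every dimension and every number of polynomials is $\Delta^{O(1)}$. For $X\geq2$ we write $X^*$ for a quantity which is at most $X^{\Delta^{O(1)}}$. The hypothesis $X\prec Y$ means that $Y\geq X^{\Delta^C}$ for a sufficiently large constant $C$. To \emph{choose} $Y\succ X$ is to take $Y=\lceil X^{\Delta^C}\rceil$, so that $Y=X^*$.

When a parameter $K\geq2$ is in force, \textbf{small} means at most $K^*$. We write $X\lesssim Y$ if $X/Y$ is small, and call a set or event \textbf{dense} if its measure is $\gtrsim1$. A statement in this language holds \textbf{typically} if, for each $\epsilon>0$, it holds with $K/\epsilon$ in place of $K$ once an event of probability $\epsilon$ is discarded. Here $\epsilon$ ranges over the values for which the hypotheses $K\prec\cdots$ in force remain true of $K/\epsilon$.

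A random variable $X$ is \textbf{listed by} $W$ if typically $X\in\mathcal{L}(W)$, where the $\mathcal{L}(\cdot)$ are deterministic sets of small size. It is \textbf{listed} if $W$ can be taken constant. A real number is listed \textbf{to precision} $\kappa$ if its fractional part, rounded to a multiple of $\kappa$, is listed.

We use three consequences of Markov's inequality without comment. Typical statements survive conditioning on a dense event. They hold conditionally on a typical value of any random variable. Finally, if $X$ is listed by $W$ then typically its value has dense probability given $W$.

\section{Setup and tools}

\subsection{Deuber's sets}
An \textbf{$(m,p,c)$-set} is a subset of $\N$ of the shape
\[
\Big\{cy_t+\sum_{j<t}a_jy_j:0\leq t\leq m,\ a_j\in\bx{p}\Big\}\qquad(y_0,\dots,y_m\in\N).
\]
By the theorems of Rado \cite{Rad} and Deuber \cite{Deu}, for each partition regular $A$ there are $m,p,c$ such that every $(m,p,c)$-set contains the coordinates of a solution to $Ax=0$; see \cite[\S2.1]{San}. Theorem \ref{thm.mn} therefore follows from the next result.

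\begin{theorem}\label{thm.main}
Suppose that $m,p,c\in\N$ and $r\geq2$. There is $M\leq\exp(\exp(\log^{O(1)}2r))$ such that every $r$-colouring of $[M]$ has a monochromatic $(m,p,c)$-set.
\end{theorem}

\subsection{The inverse theorem}
For Gowers norms and nilmanifolds we follow \cite{LSS1}.

\begin{theorem}[{\cite[Theorem 1.2]{LSS1}}]\label{thm.lss}
Suppose that $0<\eta<1/2$, and that $f:[N]\to\mathbb{C}$ is $1$-bounded with $\|f\|_{U^{s+1}[N]}\geq\eta$. Then there is $M\leq\exp(\log^{O(1)}(2/\eta))$, a nilmanifold $G/\Gamma$ of degree $s$, dimension at most $\log M$ and complexity at most $M$, a polynomial sequence $g$, and a function $F$ of Lipschitz norm at most $M$, such that $|\E_{x\in[N]}f(x)\overline{F(g(x)\Gamma)}|\geq1/M$.
\end{theorem}

We may normalise $F$ to be $1$-bounded. We combine this with the generalised von Neumann theorem \cite[Theorem 4.1]{GT10}: given pairwise independent integer linear forms $\psi_i$, there is $s$ such that $|\E_y\prod_if_i(\psi_i(y))|\leq\min_i\|f_i\|_{U^{s+1}}$ for $1$-bounded functions on $\Z/N\Z$, with $N$ a large prime.

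Both results apply, with the loss of constant factors, to functions supported on $\bx{O(L)}^b$ when $b=O(1)$. Indeed, $t\mapsto\sum_at_a(C\lceil L\rceil)^{a-1}$ is a Freiman isomorphism onto a positive proportion of an interval, and polynomial sequences pull back to polynomial sequences on $\Z^b$.

\subsection{Polynomials and lattices}
A real number $x$ is \textbf{$\kappa$-major} if $\|qx\|\lesssim\kappa$ for some small $q\in\N$. A form $\sum_\mu\gamma_\mu x^\mu$ is $\kappa$-major on a box with sides $N_a$ if each $\gamma_\mu$ is $\kappa N^{-\mu}$-major. We say \textbf{major} for $1$-major.

\begin{lemma}[Weyl]\label{lem.weyl}
Suppose that $P$ has degree at most $i$, where $i\geq1$, and that $x$ is uniform on a box with sides $\succ K$.
\begin{enumerate}
\item If $|\E e(P(x))|\gtrsim1$ then $P^{(i)}$ is major.
\item If $\kappa^{-1}\succ K$ and $P(x)$ is $\kappa$-major on a dense set, then $P^{(i)}$ is $\kappa$-major.
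\end{enumerate}
\end{lemma}
\begin{proof}
For a linear polynomial in one variable, (ii) is Vinogradov's lemma \cite[Lemma 3.2]{GT12}. For (i), fix a monomial $\gamma_\mu x^\mu$ of degree $i$, difference along $i-1$ of its variables, and sum in the last, say $x_a$. This gives $\|\mu!\gamma_\mu h_1\cdots h_{i-1}\|\lesssim1/N_a$ for a dense set of $h$, and we apply Vinogradov's lemma $i-1$ times. For (ii), fix the denominator by pigeonholing and clear it. The Fej\'er kernel shows that (i) applies to $aP$ for a dense set of integers $a\leq1/\kappa$. Now apply Vinogradov's lemma in $a$.
\end{proof}

\begin{lemma}\label{lem.tors}
Suppose that $b\geq2k+12$ and $q_1\leq K\prec L$. Let $\sigma=\sigma_0+q_1\sigma'$ be a $b\times k$ integer matrix with entries in $\bx{L}$, where $\sigma_0$ is fixed and $\sigma'$ is uniform on a box with sides at least $L^{1/2}$. Let $g$ be the least natural number such that $M\sigma=q_1gI$ for an integer matrix $M$, with $g=0$ if there is none. Then $M$ may be taken with entries of size $L^*$, and the following hold.
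\begin{enumerate}
\item The event $q\mid g\neq0$ confines $\sigma'$ to a proportion at most $q^{-12}$ of the residue classes modulo $q$.
\item $\PP(g=0\text{ or }g>X)=O(X^{-11}+L^{-1/10})$ for $X\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound on $M$ follows from Cramer's rule, after reducing its rows modulo the left kernel of $\sigma$. When $\sigma$ has rank $k$, the number $g$ is the exponent of the image of $\{q_1\lambda:\sigma\lambda\in\Z^b\}$ in $(\Q/\Z)^k$. So if $q\mid g$ then, for some $\theta$ of order $q$, the point $\sigma'\theta$ is a $q$-torsion point of the subtorus spanned by the columns of $\sigma_0$. There are at most $q^{2k}$ choices for $\theta$ and this point, and each allows a proportion $q^{-b}$ of the classes. This proves (i).

The first $k$ rows of $\sigma$ have determinant $0$ with probability $O(kL^{-1/2})$. Otherwise $O(k)$ primes above $L^{1/8}$ divide their determinant, and the next $k$ rows are singular modulo each of these with probability $O(kL^{-1/8})$. Outside these events $g$ has no prime factor above $L^{1/8}$. We may assume $X\leq L^{1/8}$, and then $g>X$ forces a divisor in $(X,L^{1/4}]$. Summing (i) gives (ii).
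\end{proof}

Let $\B=\prod_a\bx{N_a}$ be a box, some of whose coordinates are designated \textbf{long}. A \textbf{system} on $\B$ is a list of polynomials $P_l$ with degrees $j_l\geq1$ and \textbf{widths} $\rho_l\in(0,1]$. It is \textbf{$(B,R)$-generic} if the long sides are at least $R$ and the following holds. Take any $j$ and integers $|\xi_l|\leq B/\rho_l$, not all zero, indexed by the $l$ with $j_l=j$. Then no $q\leq R$ has $\|q\gamma_\mu\|\leq RN^{-\mu}$ for all the monomials $\gamma_\mu x^\mu$ of $\sum\xi_lP_l^{(j)}$ in the long coordinates alone. We always put $Z:=B/\min_l\rho_l$, with $Z:=B$ for the empty system, and assume $2\prec B$ and $Z\prec R$.

A \textbf{column} is either a \textbf{point} $x$, identified with $(1,x)$, or a \textbf{direction} $d$, identified with $(0,d)$. Homogenise each $P_l$ using the new coordinate. Given columns $v_a$, write $P_{l,\mu}(v)$ for the coefficient of $t^\mu$ in $P_l(\sum t_av_a)$.

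\begin{lemma}\label{lem.equi}
Suppose that the system is $(B,R)$-generic. Let the long coordinates of the columns be independent and uniform on progressions of length at least $N_a/Z^*$ and common difference $Z^*$, the other coordinates being fixed.
\begin{enumerate}
\item If $|\xi_{l,\mu}|\leq B/\rho_l$ are integers, not all zero, then $|\E e(\sum\xi_{l,\mu}P_{l,\mu})|\leq R^{-\Delta^{-O(1)}}$.
\item The probability that the $P_{l,\mu}$ lie in given arcs, of lengths at least $\rho_lB^{-1/2}$, is $1+O(B^{-1/3})$ times the product of the lengths.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\mu$ of largest degree with some $\xi_{l,\mu}\neq0$. Each long leading coefficient of $\sum_l\xi_{l,\mu}P_l$, multiplied by a bounded non-zero integer, is a leading coefficient of the phase. So (i) follows from Lemma \ref{lem.weyl}(i). For (ii), apply (i) to the Selberg majorant and minorant of the product of the arcs, with degrees $\lfloor B/\rho_l\rfloor$; see \cite{BMV}.
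\end{proof}

A polynomial in the entries of a matrix $\tau$ with $k$ columns is \textbf{polar} if it equals $\sum_\mu[t^\mu]S_\mu(\tau t)$, where $S_\mu$ is a form of degree $|\mu|$ and $[t^\mu]$ extracts a coefficient. The $k^{O(1)}$ forms $S_\mu$ with $\mu\neq0$ are its \textbf{constituents}. Polarity is preserved by the substitutions $\tau\mapsto\tau_0+\Theta\tau$.

\subsection{A game}
We need to describe passing to smaller progressions in a way that leaves their lengths open. A \textbf{position} is a triple $(\x,\Lambda,N)$. Here $\x$ is a tuple of integers, $\Lambda:\Z^n\to\Z$ is linear with $n\leq\Delta$, and $N\geq1$ is the \textbf{length}. We regard $\Lambda$ as a row of integers. A \textbf{move of degree $j$} with parameters $(k,D,H)$, where $k\geq2$, runs as follows.

First Player names at most $D$ forms on $\Z^n$ with degrees in $[j]$. Then Opponent names $b\leq\Delta$, a number $L\in[H^2,N]$, and a \textbf{sampler}. This is a random pair $(z,\Psi)\in\bx{N}^{n\times k}\times\bx{N/L^3}^{n\times b}$ with three properties, in which distance means total variation.
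\begin{itemize}
\item[(a)] The law of $z$ is within $1/H$ of uniform.
\item[(b)] For each $t\in\bx{L^2}^{b\times k}$, the laws of $(z+\Psi t,\Psi)$ and $(z,\Psi)$ are within $1/H$.
\item[(c)] $\|[\lambda^\nu t^\mu]P(z\lambda+\Psi t)\|\leq L^{-4|\mu|}$ for each named form $P$, all $\nu$ and all $\mu\neq0$.
\end{itemize}
Finally Player names a \textbf{rescaling} $q,q'\in[H]$, the pair is sampled, and the position becomes $((\x,\Lambda z),q\Lambda\Psi,L/q')$. The columns of $z$ are called \textbf{slots}. By (c), a polar polynomial whose constituents have been named varies by at most $1/L$, modulo $1$, on $z+\Psi\bx{L^2}^{b\times k}$.

A \textbf{target} consists of one or two pairs $(F,a)$, where $F:\Z^{k'}\to[0,\Delta]$ and $k'\leq k$. The \textbf{average} of $F$ at the \textbf{offset} $\ell\in\Z^{k'}$ is $\E_{\tau\in\bx{N}^{n\times k'}}F(\ell+\Lambda\tau)$. A position \textbf{meets} the target if, for one of the pairs, this average is at least $a$ at an offset whose entries are combinations of $\x$ with coefficients in $\bx{H}$.

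A \textbf{word} is a sequence of $O(1)$ degrees. A position \textbf{wins} a word if Player can play the corresponding moves so that, whatever Opponent does, the target is met at the end with probability at least $1/H$. We fix $H_0\geq e^\Delta$, and assume that $H\geq H_0$ and that all lengths are at most $e^{H_0}$.

We record some simple facts.
\begin{itemize}
\item Increasing a degree or a parameter preserves a win.
\item By Markov's inequality, and up to replacing $H$ by $H^{O(1)}$, winning $uw$ is the same as being able to reach a position that wins $w$, with probability $1/H$, by playing $u$.
\item Appending to $\x$ some combinations of its entries with coefficients of size $H^*$ only changes $H$ to $H^*$.
\item By (a) and (b), the expected average of $F$ at $\ell+\Lambda z$ after a move is within $2\Delta/H$ of its average at $\ell$ before. So a target, once met, can be kept through $O(1)$ more moves with probability $\Delta^{-O(1)}$, if its thresholds are lowered by $\Delta^{-2}$.
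\end{itemize}

Samplers exist by a regularisation argument in the manner of Green and Tao \cite{GT09}.

\begin{lemma}[Standard samplers]\label{lem.std}
Suppose that $D$ forms of degree at most $j$ have been named, that $b\leq\Delta$, and that $H^2\leq L\prec B\prec R\prec N$. Then $\bx{N}^{n\times k}$ splits into \textbf{pieces} $z_0+q\mathcal{I}$, where $q\leq R^*$ and $\mathcal{I}$ is a box with sides $N'+O(1)$ for some $N'\geq N/R^*$. The pieces come from a family of size $R^*$ which does not depend on the forms.

Each piece carries a $(B,R)$-generic system of $Dk^{O(1)}$ forms $P_l(\lambda,y)$ on $\Z^k\times\Z^n$, with degrees at most $j$ and widths at least $1/B^*$. The long coordinates are $y$, with side $N'$. Let the \textbf{cell} of the piece consist of the pairs $(z_0+qz',q\Psi')$ with $z'\in\mathcal{I}$, $\Psi'\in\bx{N'/L^4}^{n\times b}$ and
\begin{equation}\label{eqn.cell}
\|[\lambda^\nu t^\mu]P_l(\lambda,z'\lambda+\Psi't)\|\leq\rho_lL^{-4|\mu|}\quad\text{for all }l,\nu\text{ and }\mu\neq0.
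\end{equation}
Then choosing a piece in proportion to its size, and a uniform element of its cell, is a sampler.
\end{lemma}
\begin{proof}
Start with one piece and the named forms, with widths $1/4$. We modify these while keeping the property that \eqref{eqn.cell} implies (c).

Suppose that on some piece the vector $P$ of the $M$ forms of some degree fails to be generic because of $\xi$. Divide $\xi$ by the greatest common divisor of its entries and put $Q:=\xi\cdot P$. In the norm $|u|^2:=\sum(u_a/\rho_a)^2$ the lattice $\xi^\perp$ has covolume at most $MB\prod\rho_a^{-1}$. So it has a reduced basis $u_1,\dots,u_{M-1}$ with $\prod|u_l|\leq2^{M^2}MB\prod\rho_a^{-1}$. Take an integer vector $u$ with $\xi\cdot u=1$ and entries at most $MZ$ in size. Then $P=uQ+\sum u_lP_l'$ for some forms $P_l'$. Replace $P$ by $Q$ and the $P_l'$, with widths $1/(M|u|)$ and $1/(M|u_l|)$.

The form $Q(0,y)$ is major with $R$ in place of $K$. Cut the piece into residue classes modulo its denominator and into $R^*$ equal cubes, and substitute $y\mapsto z_1\lambda+q_1y$ in all the forms so as to centre and rescale each part. Now $Q=\sum_\nu\lambda^\nu Q_\nu(y)$, where $Q_0$ is so close to an integer form that it satisfies \eqref{eqn.cell} automatically, with half the width of $Q$. Replace $Q$ by the other non-constant $Q_\nu$, which have lower degree, dividing the width by $k^{O(1)}$.

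Each step trades one form for $k^{O(1)}$ of lower degree, so there are $Dk^{O(1)}$ steps along any branch. A step multiplies the product of the inverse widths in its own degree by $B^*$. Downward induction on the degree shows that all widths are at least $1/B^*$, whatever the value of $R$.

It remains to check (a) and (b). By Lemma \ref{lem.equi}(ii), with one and then two sets of directions, the number of $\Psi'$ allowed with a given $z'$ has relative variance $O(B^{-1/3})$. This gives (a). Tightening \eqref{eqn.cell} and shrinking $\mathcal{I}$, both by a factor $1-1/L$, keeps all but a proportion $\Delta^{O(1)}/L$ of the cell. Each shift in (b) maps this part injectively into the cell, which gives (b).
\end{proof}

We fix one such \textbf{standard} sampler for each choice of the data. It does not depend on $\x$ or on the values of $\Lambda$. The polynomials in \eqref{eqn.cell} are polar in $(z,\Psi)$. As a function of $(z',\Psi')$, the density of the uniform measure on a cell is at most $2^{\Delta^{O(1)}}\omega$, where
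\begin{equation}\label{eqn.fejer}
\omega=\sum_\xi c_\xi e(Q_\xi),\qquad c_0=1,\qquad\sum_\xi|c_\xi|\leq B^*,
\end{equation}
is a product of Fej\'er kernels. Here $Q_\xi$ is the combination of the polynomials in \eqref{eqn.cell} with integer coefficients $\xi$.

A \textbf{schedule} for a word prescribes $(b,L,B,R)$ for each move. A position \textbf{beats} it if Player can meet the target with probability at least $1/H$ when Opponent uses the corresponding standard samplers. A winning position beats any schedule that can be played from it.

\section{An example}

This section is only motivation. Suppose that at each of $T$ steps we meet a phase $e(\alpha x)$, and pass to a progression on which it is nearly constant. The length falls from $N$ to about $N^{2^{-T}}$. Had all the frequencies been known at the start, Dirichlet's theorem would have given about $N^{1/(T+1)}$. So we want to express each later phase in terms of the original variable.

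Consider two quadratic steps. The first makes $\alpha x^2$ nearly constant on progressions $x+dt$. The second finds a phase $\beta_dt^2+\cdots$ on many of them. If this phase matters then it correlates with a fixed function, so there are few possibilities for it given $d$. We want to conclude that $\beta_d\approx\beta d^2$ for a single $\beta$. The difficulty is that $\beta$ is only determined up to adding $\zeta\alpha$, for integers $\zeta$ in a long range. Differencing by $h$, and using the linear case, gives frequencies $\theta(h)$ which ought to be $2(\beta+\zeta(h)\alpha)h$, with $\zeta(h)$ arbitrary. However, given two base points $x_0$ and $x_1$, the defect
\[
\theta(x-x_0)-\theta(x-x_1)-\theta(x_1-x_0)
\]
reveals the differences between the three values of $\zeta$. Correcting $\theta(x-x_0)$ accordingly gives an affine function of $x$, whose slope provides $\beta$.

In general, this lets us replace two moves of degree $j$ by one, preceded by moves of lower degree. Any word can then be shortened to $01\cdots s$, at the cost of multiplying $\log H$ by $\Delta^{O(1)}$. If $01\cdots s$ gains $\gamma$ in density, then playing it twice and shortening gains nearly $2\gamma$. Hence $T$ increments cost a factor $\Delta^{O(\log T)}$.

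\section{The proof}

\subsection{Configurations}
In this subsection and the next we fix a $(B,R)$-generic system on $\B=\prod\bx{N_a}$ and parameters $K\prec L\prec B$. We assume that each $\log N_a$ is small and, unless stated otherwise, that $N_a\succ L$.

A \textbf{configuration} is a tuple of columns $v_a$ with \textbf{scales} $\lambda_a\in[1/L,1]$, points having scale $1$, together with a cover of the columns by sets called \textbf{faces}. It is \textbf{admissible} if a column of scale $\lambda$ has coordinates $\lesssim\lambda N_a$, and $\|P_{l,\mu}(v)\|\lesssim\rho_l\lambda^\mu$ whenever $\mu$ is supported on a face. Let $E(v)$ be the product of all these bounds $\lambda N_a$ and $\rho_l\lambda^\mu$. By Lemma \ref{lem.equi} there are $\lesssim E(v)$ admissible values.

A random configuration is \textbf{full} if typically it is admissible and takes each value with probability $\lesssim1/E(v)$. Its value then typically has probability $\gtrsim1/E(v)$ as well. A \textbf{grid} $\phi(t)=x+\Psi t$ of length $L$ is a single face with one point and $b$ directions of scale $1/L$.

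\begin{lemma}\label{lem.full}\leavevmode
\begin{enumerate}
\item Deleting columns from a full configuration leaves it full.
\item Suppose that $(U,W)$ is full and $X$ is listed by $W$. Then $O(1)$ copies of it, conditionally independent given $(W,X)$, form a full configuration whose faces are those of the copies.
\item Suppose that $\phi$ is a full grid and $b\geq2k+12$. Let $\sigma_1,\dots,\sigma_k$ be independent of $\phi$ and of each other, with $\sigma_a$ uniform on $\bx{\lambda_aL}^b$ and $\lambda_a\geq L^{-1/2}$. For each $a$ take the direction $\Psi\sigma_a$ of scale $\lambda_a$ or, if $\lambda_a=1$, possibly the point $\phi(\sigma_a)$. These form a full configuration with one face.
\item Part \textup{(iii)} also holds for $\phi(t)=(t,Yt)$ and a system of forms on $\bx{L}^b\times\bx{LN}^n$, whose last $n$ coordinates are long, provided that the columns of $\binom{I}{Y}$ form a full face.
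\end{enumerate}
The implied constants do not depend on the scales.
\end{lemma}
\begin{proof}
Part (ii) follows on multiplying the conditional probabilities, since typically $(W,X)$ has probability $\gtrsim1/E(W)$. For the others, let $E$ and $E'$ belong to the old and new configurations. By Markov's inequality it suffices to show that $\lesssim E^2/E'$ pairs of admissible old values have the same image. In (i) such a pair is an admissible configuration in which the deleted columns have been doubled, so this is clear.

In (iii) let $\sigma$ be the matrix of the $\sigma_a$, with an extra row marking the points. Typically it has a left inverse with small denominator, by Lemma \ref{lem.tors}. Typically, too, its least singular value is $\gtrsim1$ once its rows and columns are normalised by the scales. Fix such a $\sigma$. It acts by an integer matrix $M$ on each row of $\phi$, and on the coefficient vector of each $P_l$. In each case $M$ has small cokernel, and maps the old admissible box $\mathcal{C}$ onto a convex set of volume comparable to that of the new one, $\mathcal{C}'$. So the sections of $\mathcal{C}$ parallel to $\ker M$ have volume $\lesssim\operatorname{vol}\mathcal{C}/\operatorname{vol}\mathcal{C}'$, normalised by the integer points of $\ker M$. For the coefficient vectors we work modulo $1$, but only a small number of sections are involved, because the sides of $\mathcal{C}'$ are small.

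The pairs with the same image are parametrised by $2(b+1)-k$ free columns, through integer matrices with entries $L^*$. Cover the convex body in which these columns lie by boxes with sides $N_a/L^*$, and apply Lemma \ref{lem.equi}(ii) on each. The number of pairs is then $\lesssim E$ times the product of the volumes of the sections, as required. For (iv), apply the same argument to the long coordinates. The remaining coordinates of the new columns are the $\sigma_a$ themselves.
\end{proof}

Parts (iii) and (iv) remain true if the law of the $\sigma_a$, given $\phi$, merely has small density. We say \textbf{coarsely listed} when the lists may have size $Z^*$. Note that a full configuration typically has density at most $Z^*$ in a box.

\begin{lemma}\label{lem.list}
Let $X$ be a random variable and let $U,V,W$ be tuples of random vectors.
\begin{enumerate}
\item Suppose that $(U,V,W)$ typically has density at most $Z^*$ in a box. If $X$ is coarsely listed by $(U,W)$ and by $(V,W)$, then it is coarsely listed by $W$.
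\item Suppose that $(U,V,W)$ is full. Let $S$ be a random set of values of $U$ admissible with $W$, which is coarsely listed by $W$ and listed by $(V,W)$. Then typically $U\in S$ implies $|S|\gtrsim E(U,W)/E(W)$.
\item Suppose that $(U,V,W)$ is full. If $X$ is listed by $(U,W)$ and by $(V,W)$, then it is listed by $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $Z_1\succ Z$. Given $W$, call a value popular if it is in the first list for a proportion at least $1/Z_1$ of all $U$. There are $Z_1^2$ popular values at most. Under the uniform measure, an unpopular member of the second list lies in the first with probability at most $Z^*/Z_1$. This remains negligible after multiplying by the density.

(ii) Let $\beta$ be the product of the bounds $\rho_l\lambda^\mu$ over the constraints involving both $U$ and $V$. The indicator of these constraints is $\lesssim\beta\omega$, where $\omega$ is a product of Fej\'er kernels. For any deterministic sets $S_W$, apply the Cauchy--Schwarz inequality twice to each non-constant term of $\omega$, doubling $U$ and $V$. By Lemma \ref{lem.equi}(i),
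\[
\E_{V,W}\big|\E_U1_{S_W}(U)(\omega-1)\big|\leq Z^*R^{-\Delta^{-O(1)}},
\]
where the averages are over the boxes. We may sum this over a coarse list. So, apart from a negligible set of $(V,W)$ and a negligible error, each set $S$ in that list contains $\lesssim\beta|S|$ values of $U$ admissible with $(V,W)$. Now sum over the admissible $(V,W)$ and the short list attached to each. The probability that $U\in S$ and $|S|\leq\eta E(U,W)/E(W)$ is
\[
\lesssim\frac{E(V,W)\,\beta\,\eta\,E(U,W)}{E(W)\,E(U,V,W)}=\eta,
\]
up to negligible terms and the discarded events. This proves (ii).

(iii) By (i), we may apply (ii) to the set of admissible $U$ whose list contains $X$. Typically there are $\lesssim E(U,W)/E(W)$ admissible $U$ in all, so $X$ lies in a dense proportion of their lists. Only a small number of values can do so.
\end{proof}

\begin{lemma}\label{lem.gauge}
Suppose that all $j_l\geq i\geq1$ and that $K\prec\kappa^{-1}\prec B$. Let $\gamma$ be a form of degree $i$ such that $\gamma(d)$ is $\kappa$-major for $\gtrsim E(d)$ admissible directions $d$ of scale $\lambda$. Then there are rationals $\zeta_l$ with small denominators and $|\zeta_l|\rho_l\lambda^i\lesssim\kappa$ such that $\gamma-\sum_{j_l=i}\zeta_lP_l^{(i)}$ is $\kappa$-major on $\lambda\B$.
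\end{lemma}
\begin{proof}
Fix the denominator of $\gamma(d)$ by pigeonholing, and clear it. Majorising by Fej\'er kernels gives
\[
\kappa\sum_{|a|\leq1/\kappa}\ \sum_{|\xi_l|\leq1/(\rho_l\lambda^{j_l})}\Big|\E_d\,e\Big(a\gamma(d)+\sum_l\xi_lP_l^{(j_l)}(d)\Big)\Big|\gtrsim1.
\]
By genericity and Lemma \ref{lem.weyl}(i) in the long coordinates, for each $a$ at most one $\xi=\xi(a)$ contributes more than a negligible amount, and it is supported in degree $i$. Hence $a\gamma+\xi(a)\cdot P^{(i)}$ is major on $\lambda\B$ for a dense set of $a$. Eliminating $\gamma$ and using genericity again gives $a'\xi(a)=a\xi(a')$ on this set. So $\xi(a)=-a\zeta$ for a fixed rational vector $\zeta$. Its denominator divides a dense set of integers, so is small, and taking $|a|\gtrsim1/\kappa$ bounds its size. Finally, apply Lemma \ref{lem.weyl}(ii) in the variable $a$ to each coefficient of $a(\gamma-\zeta\cdot P^{(i)})$.
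\end{proof}

\subsection{From local to global polynomials}

\begin{proposition}\label{prop.global}
Suppose that all $j_l\geq i\geq1$, and that $\phi=x+\Psi t$ is a full grid of length $L$ whose dimension $b$ is a large enough constant. Let $Q$ be a random polynomial of degree at most $i$. Suppose that, for an independent uniform $t\in\bx{L}^b$, the value $Q(t)$ is listed by $\phi(t)$ to precision $\kappa$, where $\kappa^{-1}\succ K$.
\begin{enumerate}
\item There is a listed form $G$ such that typically $Q^{(i)}-G\circ\Psi$ is major on $\bx{L}^b$.
\item If $i=1$, all $j_l\geq2$ and $\log\kappa^{-1}$ is small, then `major' may be replaced by `$\kappa$-major'.
\end{enumerate}
\end{proposition}

We prove (i) for $i=1$, then (ii), and then (i) by induction on $i$.

\begin{proof}
It suffices to find one form that works with dense probability. Indeed, we can then condition on the event that none of the forms found so far works, and repeat until that event has probability less than $\epsilon$.

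Choose $K\prec L''\prec L'$. The hypotheses allow us to assume that $L'\prec L$ and $L'\prec\kappa^{-1}$. Unless we say otherwise, implied constants do not depend on these two choices. A \emph{random point} is $\phi(t)$ with $t$ uniform on $\bx{L/2}^b$. A \emph{random direction of length} $L'$ is $\Psi\sigma$ with $\sigma$ uniform on $\bx{L/(4bL')}^b$. By Lemma \ref{lem.full}(iii), any $O(1)$ of these form a full face if $b$ is large enough. We shall use the following fact.
\begin{equation}\label{eqn.top}
\text{For random directions $\Psi\sigma$, the coefficients of $Q^{(i)}\circ\sigma$ are listed by $\Psi\sigma$.}
\end{equation}
The precision is $\kappa$. To see this, note that by finite differences the coefficients are listed by $\Psi\sigma$ together with any one random point. Take two such points and apply Lemma \ref{lem.list}(iii). This argument needs no assumption on the $j_l$, and for $i=0$ it shows that $Q$ itself is listed.

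\emph{Step 1: differencing.} Let $\Psi'=\Psi\sigma'$ consist of enough random directions of length $L'$ for the case $i-1$. Take three copies of $(\phi,Q,\sigma')$ which are conditionally independent given $\Psi'$ and the rounded coefficients of $Q^{(i)}\circ\sigma'$. Let $x_0,x_1,x$ be random points of the three copies. By \eqref{eqn.top} and Lemma \ref{lem.full}(ii), $(x_0,x_1,x,\Psi')$ is full, each face consisting of $\Psi'$ and one point. Further random directions of the third copy may be added to the third face. For a point $y=\phi(t)$ of any copy, let $\chi(y)$ be the part of degree $i-1$ of $u\mapsto Q(t+\sigma'u)$. Within a copy this is an affine function of $t$.

Put $h:=x_1-x_0$. Enlarge the system by the polynomials $P_l(\cdot+h)-P_l$ for $j_l\geq2$, with degrees $j_l-1$ and widths $\rho_l$. Choose $R'\succ Z$. The enlarged system is $(B,R')$-generic for all but a proportion $1/R'$ of $h$. For otherwise a single relation involving the new polynomials would hold for a proportion $1/R'^2$ of $h$, and Lemma \ref{lem.weyl}(ii), applied in $h$, would give a relation among the old ones.

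The number of possible $h$ is $\lesssim E_0:=|\B|\prod_{j_l=1}\rho_l$. Moreover, $E(x_0,x_1,\Psi')/E_0$ is comparable to the value of $E$ for the grid $(x_0,\Psi')$ in the enlarged system. So, given a typical $h$, this grid is full for that system. The polynomials on the parallel grids through $x_1$ and $x_0$ have the same rounded leading part. Their difference is therefore within $O(\kappa L'^i)$, modulo $1$, of a polynomial of degree $i-1$, whose values are listed by $h$ and the point of the grid.

If $i=1$, then \eqref{eqn.top} in degree $0$ shows that $\chi(x_1)-\chi(x_0)$ is listed by $h$ to precision $\kappa L'$. If $i\geq2$, then induction gives a form $\theta(x_0,x_1)$ of degree $i-1$, listed by $x_1-x_0$, such that typically
\begin{equation}\label{eqn.theta}
\chi(x_1)-\chi(x_0)-\theta(x_0,x_1)\circ\Psi'\text{ is major on the box of side }L'.
\end{equation}
The same holds for the pairs $(x_0,x)$ and $(x_1,x)$.

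\emph{Step 2: part \textup{(i)} for $i=1$.} Let $d=\Psi\sigma$ be a random direction of length $L''$ in the third copy, with slope $\alpha:=Q^{(1)}(\sigma)$, and put $z:=x-x_0$. The configuration $(x_0,x,d)$ is full, with faces $\{x_0\}$ and $\{x,d\}$. Consider pairs of admissible values with the same $(z,d)$. They have free columns $x_0,x,x_0',d$, and $x'=x-x_0+x_0'$. When $j_l\geq2$, each constraint involving $x'$ contains a coefficient $P_{l,\mu}(x_0,x,x_0',d)$ that occurs in no other constraint. So by Lemma \ref{lem.equi} there are $\lesssim E(x_0,x,d)^2/(E_0E(d))$ pairs. Thus typically $(z,d)$ takes each value with probability $\lesssim1/(E_0E(d))$.

Typically all the $z+ud$ with $u\in\bx{L''}$ lie in a fixed set $\mathcal{Z}$ of size $\lesssim E_0$. Select one member from each list of Step 1, at random. This gives a function $\theta$ on $\mathcal{Z}$ such that, with dense probability, $\theta(z+ud)-\alpha u$ is within $O(\kappa L')$ of a constant for a dense set of $u$. By the Fej\'er kernel and pigeonholing, there is a small $a\in\N$ such that $f:=1_{\mathcal{Z}}e(a\theta)$ has $|\E_uf(z+ud)e(-a\alpha u)|\gtrsim1$ with dense probability. Since $\alpha$ is listed by $d$, with dense probability the pair $(d,\alpha)$ has $\gtrsim E_0$ such $z$. For those pairs Plancherel's theorem gives
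\[
\int|\widehat{f}(\beta)|^2\,|\E_ue((\beta\cdot d-a\alpha)u)|^2\,d\beta\gtrsim\int|\widehat{f}(\beta)|^2\,d\beta.
\]
Averaging, some $\beta$ has $\|\beta\cdot d-a\alpha\|\lesssim1/L''$ with dense probability. By Lemma \ref{lem.weyl}(ii), applied in $\sigma$, the form $\beta/a$ works with dense probability.

\emph{Step 3: part \textup{(ii)}.} Choose $K_1\succ L'$, and let $I$ be maximal with $2^I\kappa\leq1/K_1$. Apply Step 2 to $2^lQ$ for $0\leq l\leq I$. As $I$ is small, typically there are $\beta_0,\dots,\beta_I$, each from a fixed short list, such that every $2^lQ^{(1)}-\beta_l\circ\Psi$ is major. We must find one such sequence that works with dense probability.

Let $d$ be a random direction of length $L'$, with slope $\alpha$. Say that a sequence from the lists \emph{fits} $(d,\alpha)$ if each $2^l\alpha-\beta_l(d)$ is $(1/L')$-major. By Lemma \ref{lem.gauge}, typically $d$ \emph{separates} the lists: if two members of a list have a difference which is $(1/L')$-major at $d$, then that difference is major on $\B$.

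Take two copies which are conditionally independent given one further random direction and its rounded slope. Let $(d,\alpha)$ and $(d',\alpha')$ belong to the two copies. The shared direction separates the lists, so the sequence of the first copy fits both pairs. By Lemma \ref{lem.full}, $(d,d')$ is full with two faces. Together with \eqref{eqn.top}, this shows that typically the joint law of the two pairs has small density with respect to the product of their laws. So two \emph{independent} pairs are fitted by a common sequence with dense probability. Fix the first pair, with $d$ separating, and fix one sequence fitting it. This sequence fits the second pair with dense probability.

For such a pair write $2^l\alpha'-\beta_l(d')=r_l+\epsilon_l$, where $r_l$ is rational with small denominator and $|\epsilon_l|\lesssim1/L'$. By Lemma \ref{lem.gauge}, $\beta_{l+1}-2\beta_l$ is a form with small denominator plus a fixed form $\epsilon_l'$ satisfying $|\epsilon_l'(d')|\lesssim1/L'$. Since $L'\succ K$ we must have $\epsilon_l'(d')=2\epsilon_l-\epsilon_{l+1}$. Therefore
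\[
\alpha'-\Big(\beta_0+\sum_{l<I}2^{-l-1}\epsilon_l'\Big)(d')=r_0+2^{-I}\epsilon_I.
\]
Apply Lemma \ref{lem.weyl}(ii) as before. This proves (ii), because $2^{-I}\leq2\kappa K_1$ and $K_1=K^*$.

\emph{Step 4: correcting $\theta$.} Now let $i\geq2$. Forms of degree $i-1$ on $\B$ will be listed with their coefficients to precision $N^{-\mu}$. Let $d$ be the first column of $\Psi'$. Let $\mathcal{A}(h)$ be the vector of derivatives along $h$ of the forms $P_l^{(i)}$ with $j_l=i$.

The form $\gamma:=\theta(x_0,x)-\theta(x_1,x)-\theta(x_0,x_1)$ is listed by $(x_1-x_0,x-x_0)$, and by \eqref{eqn.theta} the number $\gamma(d)$ is typically $L'^{1-i}$-major. Condition on the two differences. As in Step 1, $d$ is then full for the system enlarged by both of them, and this system is generic with all degrees at least $i-1$. By Lemma \ref{lem.gauge}, typically $\gamma$ differs from $\zeta\cdot\mathcal{A}(x-x_0)-\zeta'\cdot\mathcal{A}(x-x_1)$ by a major form. We choose $\zeta,\zeta'$ as functions of $\gamma$ and the differences. They are rational vectors of height $Z^*$, and both correction terms are $L'^{1-i}$-major at $d$. Define
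\[
\vartheta(x):=\theta(x_0,x)-\zeta\cdot\mathcal{A}(x-x_0).
\]
This form is listed by $(x_0,x_1,x)$. Typically
\begin{gather}
\label{eqn.v1}\vartheta(x)-\theta(x_0,x_1)-\theta(x_1,x)+\zeta'\cdot\mathcal{A}(x-x_1)\text{ is major, and}\\
\label{eqn.v2}\vartheta(x)(d)-(\chi(x)-\chi(x_0))(e_1)\text{ is }L'^{1-i}\text{-major}.
\end{gather}

\emph{Step 5: $\vartheta$ is affine on grids.} In the third copy take a grid $\phi''(u)=x''+\Psi''u$, of dimension large enough for part (ii). Here $\Psi''$ consists of random directions of length $L''$, and $x''=\phi(t)$ with $t$ uniform on $\bx{L/4}^b$. For each $u$ in the box of side $L''$, the parameter of $\phi''(u)$ has bounded density with respect to that of a random point. So Step 4 applies with $x=\phi''(u)$.

Let $x$ and $x+h$ be two such points, with distinct $u$. The form $\vartheta(x+h)-\vartheta(x)$ is coarsely listed by $(h,x-x_0)$, by its definition, and by $(h,x-x_1)$, by \eqref{eqn.v1}. So Lemma \ref{lem.list}(i) shows that
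\begin{equation}\label{eqn.coarse}
\vartheta(x+h)-\vartheta(x)\text{ is coarsely listed by }h.
\end{equation}
The alternating sum of $\vartheta$ around a non-degenerate parallelogram is thus coarsely listed by each of its two sides. By the same lemma it lies in a fixed coarse list.

Call $\delta=\sum_uc_u\vartheta(\phi''(u))$ a \emph{defect} if there are $O(1)$ integers $c_u=O(L'')$ with $\sum c_u=0$ and $\sum c_uu=0$. A defect is listed by $V:=(x_0,x_1,\phi'')$. Since $\chi$ is affine, \eqref{eqn.v2} shows that $\delta(d)$ is typically $L''L'^{1-i}$-major. Apply Lemma \ref{lem.list}(ii), with $U=d$ and $W$ empty, to the set of directions at which this holds. Then apply Lemma \ref{lem.gauge}, noting that the original system has no polynomial of degree $i-1$. We obtain, for any fixed coarse list, that
\begin{equation}\label{eqn.boot}
\text{typically, if $\delta$ lies in the list then $\delta$ is $L''$-major on $\B$.}
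\end{equation}

First use this with $L''$ in place of $K$, as we may since $L''\prec L'$. Take the list to contain the lists for all the parallelograms, and all the forms that are major with $Z$ in place of $K$. With probability $1-1/L''$, \eqref{eqn.boot} then holds for all the defects at once. Put
\[
\eta_a:=\vartheta(\phi''(e_a))-\vartheta(x''),\qquad\delta_u:=\vartheta(\phi''(u))-\vartheta(x'')-\sum_au_a\eta_a.
\]
Then $\delta_0=0$, and $\delta_{u+e_a}-\delta_u$ is a sum of at most two defects of non-degenerate parallelograms. So if one of $\delta_u$ and $\delta_{u+e_a}$ satisfies the conclusion of \eqref{eqn.boot}, then the other lies in the list, and satisfies the conclusion with the same constants. By induction every $\delta_u$ lies in the list.

Now use \eqref{eqn.boot} with $K$ itself. For uniform $u$, it shows that $\delta_u$ is typically $L''$-major. So, given $(x_0,x_1)$, each coefficient of the affine function $\vartheta(x'')+\sum u_a\eta_a$ is listed by $\phi''(u)$ to precision $L''N^{-\mu}$. Given $(x_0,x_1)$ the grid $\phi''$ is full, by Lemma \ref{lem.full}(i). Hence part (ii) applies to each coefficient.

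From now on we count $L''$ as small. We have found a linear map $\Theta$ from directions to forms of degree $i-1$, listed by $(x_0,x_1)$, such that $\eta_1-\Theta(h)$ is typically major. Here $h$ is the first column of $\Psi''$.

\emph{Step 6: removing the base points.} In the third copy write $h=\Psi\sigma$ and $d=\Psi\sigma_1'$. Let $T$ be the derivative of $Q^{(i)}$ along $\sigma$, evaluated at $\sigma_1'$. By \eqref{eqn.v2}, typically
\begin{equation}\label{eqn.match}
T-\Theta(h)(d)\text{ is }L'^{1-i}\text{-major}.
\end{equation}
By \eqref{eqn.top}, $T$ is listed by $(h,d)$. So, with $T$ rounded, the triple $(h,d,T)$ is typically \emph{popular}, meaning that it has probability $\gtrsim1/E(h,d)$.

Let $S$ be the set of $d$ for which \eqref{eqn.match} holds for some popular triple $(h,d,T)$, with $\Theta(h)$ rounded. It is listed by $(x_0,x_1,h)$, and by \eqref{eqn.coarse} it is coarsely listed by $h$. So Lemma \ref{lem.list}(ii) gives $|S|\gtrsim E(h,d)/E(h)$ typically. Since $h$ is full given $(x_0,x_1)$, there is a fixed $\Theta$ for which this holds for $\gtrsim E(h)$ values of $h$. For that $\Theta$, \eqref{eqn.match} has dense probability. Apply Lemma \ref{lem.weyl}(ii) in $(\sigma,\sigma_1')$, and then set these two variables equal. This shows that $G(y):=\Theta(y)(y)/i$ works with dense probability.
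\end{proof}

We shall use the proposition in the following form.

\begin{lemma}\label{lem.match}
Let $Y$ be as in Lemma \ref{lem.full}\textup{(iv)}, with all $j_l=j$ and with $b$ at least a large constant times $k$. Let $V$ be a fixed $1$-bounded function. Suppose that $Q_Y$ is a polar polynomial of degree at most $j$ with
\[
\big|\E_{\tau\in\bx{L}^{b\times k}}V(\tau,Y\tau)e(-Q_Y(\tau))\big|\gtrsim1.
\]
Then for each constituent $S$ of $Q_Y$ there is a listed form $G$ such that typically $S(t)-G(t,Yt)$ is major on $\bx{L}^b$.
\end{lemma}
\begin{proof}
We use induction on the degree $i$ of $Q_Y$. Choose $L_1\succ K$, and let $t$ be uniform on $\bx{L/L_1^2}^b$. For every $t$ there is a dense set of $\tau$ for which the correlation persists on $\{\tau+tu^{\mathsf T}:u\in\bx{L_1}^k\}$. The leading coefficients in $u$ are $\binom{i}{\mu}S_\mu(t)$, for $|\mu|=i$.

By Bessel's inequality, a bounded function correlates with only a small number of nearly orthogonal phases. By Lemma \ref{lem.weyl}(i), two phases that are not nearly orthogonal have leading parts differing by a major form. So $S_\mu(t)$ is listed by $(\tau,Y\tau,t,Yt)$ to precision $L_1^{-i}$. Take two independent such $\tau$. Lemmas \ref{lem.full}(iv) and \ref{lem.list}(iii) show that $S_\mu(t)$ is listed by $(t,Yt)$.

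Shrink the box by $L_1^2$ and the widths by $L_1^{2j}$. Restrict $t\mapsto(t,Yt)$ to a random grid of constant dimension and length $L_1$ inside $\bx{L/L_1^2}^b$. The result is full, so Proposition \ref{prop.global}(i) applies. Lemma \ref{lem.weyl}(ii), in the first direction of the random grid, then gives the conclusion for the constituents of degree $i$, since $L_1=K^*$.

Condition on the forms $G$ and on fine enough roundings of the major errors. These have a small number of possible values. Then $Q_Y^{(i)}(\tau)$ is a fixed function of $(\tau,Y\tau)$ modulo $1$, up to an error that at most halves the correlation. Absorb it into $V$ and apply the inductive hypothesis.
\end{proof}

\subsection{Averaging}
Lemma \ref{lem.match} will leave us with a thin set of matrices $Y$. The next lemma shows that the points $Y\tau$ are nevertheless well spread. The choice of residue class in its proof is an arithmetic version of the decompositions into dense parts used in \cite{KMR}.

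\begin{lemma}\label{lem.amp}
Suppose that $K_0,q_1\leq K\prec L\prec N$, that $b\geq4k+12$, and that $\Delta^{-O(1)}\leq\epsilon\leq1$. Let $\tau=\tau_0+q_1\tau'\in\bx{L}^{b\times k}$ be random. Assume that $\tau'$ has density at most $K_0$ on a box with sides at least $L/K$, and gives each residue class to a modulus at most $K_0$ no more than twice its share.

Then there is an even $X=L^*$ with the following property. Let $U_q$ denote averaging over the shifts in $q\bx{N/(Xq)}^{n\times k}$. Let $f_\tau:\Z^{n\times k}\to[0,1]$ satisfy $U_qf_\tau\leq a$ for all $\tau$ and all $q\leq L$. Then, for all but a proportion $1/K$ of $Y\in\bx{N}^{n\times b}$, there is $q\leq L$ with
\[
\E_\tau(f_\tau-U_qf_\tau)(Y\tau)\leq\epsilon q_1^\epsilon a+1/K.
\]
\end{lemma}
\begin{proof}
Choose $J\succ K$. Take $N_0$, $N_1=N/X$ and $N_2$ with $N/N_0$, $N_0/N_1$, $N_1/N_2$ and $N_2$ all $\succ L$. Boundary effects below are then $O(1/L)$, and we omit them.

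Suppose that the set $\mathcal{E}$ of failing $Y$ has density at least $1/K$. Cut the box into cubes of side about $N_2$. In each cube where $\mathcal{E}$ has density at least $1/2K$, choose a residue class, to a modulus $q_0\leq L$, which maximises $q_0^{-\epsilon}$ times the density of $\mathcal{E}$ in the class. Then $q_0\leq(2K)^{1/\epsilon}$ is small, so a dense set of cubes choose the same class. Restrict $Y$ to this class, and let $\mathcal{E}'$ be the part of $\mathcal{E}$ in it and in those cubes.

Put $Tf(Y):=\E_\tau f_\tau(Y\tau)$. For $q\leq J$ define $f^{[q]}$ by M\"obius inversion of $U_{q_0q_1q}f=\sum_{q'\mid q}f^{[q']}$, and put $f':=f-\sum_{q\leq J}f^{[q]}$. Then $|f^{[q]}|\leq qa$ and $|f'|\leq2J^2$. Let $\tilde\tau$ be an independent copy of $\tau$, and apply Lemma \ref{lem.tors} to $(\tau,\tilde\tau)$. Treating $q\leq K_0$ and $q>K_0$ separately, we find that $\PP(q\mid g)=O(q^{-10})$ for $q\leq J$, and $\PP(g=0\text{ or }g>J)=O(J^{-9})$.

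When $g\neq0$, the shift $Y\mapsto Y+q_0(y,0)M$ fixes $Y\tilde\tau$ and moves $Y\tau$ by $q_0q_1gy$. If $g\leq J$, then the average of $f'$ over such shifts at scale $N_0$ vanishes. This is because the averaging turns $U_{q_0q_1q}$ into averaging modulo $q_0q_1\gcd(q,g)$. Expanding the square therefore gives $\E_Y|Tf'|^2=O(1/J)$, and so the mean of $|Tf'|$ on $\mathcal{E}'$ is less than $1/2K$.

On one cube, $f_\tau^{[q]}(Y\tau)$ depends only on $Y\tau$ modulo $q_0q_1q$. Its average over a period of the same shifts vanishes unless $q\mid g$. So $Tf^{[q]}$ has mean square $O(a^2q^{-8})$ on each cube. By the maximality of the class, the mean of $|Tf^{[q]}|$ on $\mathcal{E}'$ is $O((q_1q)^\epsilon aq^{-4})$. For a suitable $J_0=O(1/\epsilon)$, the sum of these over $q\nmid J_0!$ is at most $\epsilon q_1^\epsilon a$. The remaining $f^{[q]}$ add up to $U_{q_0q_1J_0!}f$, and $J_0!$ is small. So some $Y\in\mathcal{E}'$ does not fail, a contradiction.
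\end{proof}

\subsection{Lifting and merging}
In this subsection each conclusion refers to the original target with its thresholds lowered by $O(\Delta^{-2})$. We say \emph{with cost $X$} for `with parameters $(O(k),Dk^{O(1)},X^*)$'. We assume that $\Delta$ exceeds all the dimensions $O(k)$ that occur.

\begin{proposition}[Lifting]\label{prop.lift}
Given a word $w$ and parameters $(k,D,H)$, there are $b=O(k)$, $L_0=H^*$ and a schedule for $w$, playable from every position of dimension $b$ and length at least $L_0$, with the following property. Let $L\geq L_0$, let $(\x,\Lambda,N)$ be a position, and let $\Lambda_0\in\Z^b$. For $Y\in\Z^{n\times b}$ put $\Lambda_Y:=\Lambda_0+\Lambda Y$, and call $Y$ \textbf{good} if $(\x,\Lambda_Y,L)$ beats the schedule.
\begin{enumerate}
\item Suppose that $N\succ L$. Then, outside an \textbf{exceptional} set of density at most $1/H$ in $\bx{N/2}^{n\times b}$, every good $Y$ has $q,q'\leq L^*$ such that $((\x,\Lambda_Y),q\Lambda,N/q')$ wins $w$ with cost $L$.
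\item Suppose that $w$ begins with $j$. Let $(P_l)$ be a $(B,R)$-generic system of at most $D$ forms of degree exactly $j$ on $\bx{L}^b\times\bx{LN}^n$, where the last $n$ coordinates are long and $B\succ L$. Let $v$ be the product of the numbers $\rho_lL^{-j}$, one for each coefficient of each $P_l(t,Yt)$. Suppose that a proportion at least $v/H$ of $Y\in\bx{N}^{n\times b}$ are good and have all these coefficients within $\rho_lL^{-j}$ of $\Z$. Then $((\x,\Lambda_0),\Lambda,N)$ wins $w$ with cost $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on the length of $w$. For the empty word only (i) is in question. There are $H^*$ possible offsets $\ell$. For each of them, and each $F$ in the target, apply Lemma \ref{lem.amp} with $\tau$ uniform, $q_1=a=1$, $\epsilon=\Delta^{-3}$, $K\succ H$ and
\[
f_\tau(y):=F(\ell+\Lambda_0\tau+\Lambda y)/\Delta.
\]
For a good $Y$ outside the exceptional sets, some $\tau$ and $q$ then give the required average at the offset $\ell+\Lambda_Y\tau$.

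Now let $w=jw'$. It is enough to prove (ii), for every $H$. Indeed, suppose that the good $Y\in\bx{N/2}^{n\times b}$ have density more than $1/H$. Then we may re-centre at any one of them, and apply (ii) with the empty system and a larger value of $H$.

Choose $H_1\succ H$, and let $b'$, $L_0'$ and a schedule for $w'$ be given by induction, with $H_1$ in place of $H$. Put $L':=H_1^2L_0'$, choose $L'\prec B'\prec R'\prec K\prec L_0$, and put $(b',L',B',R')$ at the front of the schedule. Let $b$ be a large multiple of $k+b'$.

\emph{Finding the forms.} Let $\mathcal{E}$ be the set of $Y$ in the hypothesis, and consider the first move of a successful strategy for each. On some piece of the standard sampler, a proportion at least $1/2H$ of the cell leads to positions that beat the rest of the schedule. Pass to a dense subset of $\mathcal{E}$ on which the piece and the rescaling are fixed. Write $\tau=\tau_0+q_1\tau'$ for the sampled matrix, which has $k+b'$ columns. The next position depends only on $\Lambda_Y\tau$. So the indicator that it beats the rest of the schedule is a fixed function $V(\tau,Y\tau)$. With $\omega_Y=\sum c_\xi e(Q_{Y,\xi})$ as in \eqref{eqn.fejer}, we have
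\[
\E_{\tau'}\,\omega_Y(\tau')V(\tau,Y\tau)\geq\eta:=2^{-\Delta^{O(1)}}/H.
\]
We may assume that the $c_\xi$ are fixed too. Let $K_0=B'^*$ bound $\sum|c_\xi|$.

Call $\xi$ significant if $|\E_{\tau'}e(Q_{Y,\xi})V|\geq\eta/2K_0$. Let $\Gamma$ be the group generated by the significant frequencies, and let $\xi_1,\xi_2,\dots$ be a maximal independent set of them. Since $\Gamma$ has a basis of small height, we may assume that all these are fixed. Put $\omega_Y':=\sum_{\xi\in\Gamma}c_\xi e(Q_{Y,\xi})$. This is non-negative, because it comes from averaging the Fej\'er kernels over the annihilator of $\Gamma$. Moreover $\E\omega_Y'V\geq\eta/2$. By Lemma \ref{lem.equi}(i), $\omega_Y'$ has mean close to $1$ on every residue class to a modulus at most $K_0$.

Apply Lemma \ref{lem.match} to each $Q_{Y,\xi_a}$, with the indicator of the range of $\tau$ absorbed into $V$. We pass once more to a dense subset of $\mathcal{E}$. There are then $Dk^{O(1)}$ fixed forms $G$ such that each constituent of each $Q_{Y,\xi_a}$ differs from some $G(t,Yt)$ by a major form. The coefficients of the $G(t,Yt)$ and of the $P_l(t,Yt)$ are polar polynomials in $Y$ of degree at most $j$. Player names their constituents and uses $b$ slots.

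\emph{Checking that they work.} Choose $H'\succ R$. Let $(Y,\Phi)$, with length $M$, be any sampler for these forms with parameter $H'$, and consider the box of matrices $Y+\Phi Y'$, where $Y'$ has entries in $\bx{M}$. The expected density of $\mathcal{E}$ in this box is $\gtrsim v$. The box meets $\mathcal{E}$ only if $Y$ satisfies the constraints on the $P_l$ with doubled widths, which has probability $\lesssim v$. So $\mathcal{E}$ is dense in the box with probability $\gtrsim v$. Fix such a box.

On it the coefficients of the $G(t,(Y+\Phi Y')t)$ are constant modulo $1$, up to $1/M$. Each element of a basis of $\Gamma$ has a small multiple which is a small integer combination of the $\xi_a$. It follows that, up to a uniform error $\eta/4$, there are only a small number of possibilities for the function $\omega'$ as we range over $\mathcal{E}$ in the box. So for one of them, a dense set of $Y'$ satisfy
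\begin{equation}\label{eqn.rich}
\E_{\tau'}\,\omega'(\tau')V(\tau,Y\tau+\Phi Y'\tau)\geq\eta/4.
\end{equation}

Let $f_\tau(y)$ be the indicator of the following event. First, $V(\tau,Y\tau+\Phi y)=1$. Secondly, no position
\[
((\x,\Lambda_Y\tau+\Lambda\Phi y),q\Lambda\Phi,M/q')\qquad(q,q'\leq L^*)
\]
wins $w'$ with cost $L$. In any average $U_qf_\tau$ with $q\leq L$, fix the $k$ slot columns of $y$ and apply (i) for $w'$ to the $b'$ others. This gives $U_qf_\tau\leq1/H_1$.

Apply Lemma \ref{lem.amp} to the normalised weight $\omega'$, with $\epsilon$ so small that $q_1^\epsilon\leq H$, and with $K$ replaced by a sufficiently large $K^*$. For at least half of the $Y'$ in \eqref{eqn.rich}, the $\omega'$-weighted mean of $f_\tau(Y'\tau)$ is $O(H/H_1)$, which is less than $\eta/4$. Each such $Y'$ has a $\tau$ with $V=1$ and $f_\tau=0$. So some rescaling of $((\x,\Lambda_0,\Lambda(Y+\Phi Y')),\Lambda\Phi,M)$ wins $w'$ with cost $L$. By property (b) of samplers, the same holds with $Y'=0$ with probability at least $1/R^*$. Player names the most popular rescaling.
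\end{proof}

\begin{corollary}\label{cor.zero}
Take the schedule of Proposition \ref{prop.lift} with some $H_1\succ H$ in place of $H$. Suppose that $R\geq L\geq L_0$, $q\leq H$ and $k'=O(k)$. Let $\mathcal{X}\subset\bx{N}^{n\times(k'+b)}$ be a centred box with sides at least $N/R$. Suppose that, for a proportion at least $1/H$ of $(z,\Psi)\in\mathcal{X}$, the position $((\x,\Lambda z),q\Lambda\Psi,L)$ beats the schedule. Then $(\x,\Lambda,N)$ wins $0w$ with cost $R$.
\end{corollary}
\begin{proof}
Choose $H'\succ R$. Player uses the columns of $(z,\Psi)$ as slots. Let Opponent's sampler have directions $\Phi$ and length $M$, and shift $\Psi$ by $\Phi Y$, where $Y$ is uniform with entries in $\bx{M/2}$. Let $\beta$ be the density of $\mathcal{X}$. The shifted slots lie in $\mathcal{X}$ and are good with probability at least $\beta/2H$. They lie in $\mathcal{X}$ only if the unshifted slots lie in the doubled box. So they lie in $\mathcal{X}$ and are exceptional, in the sense of Proposition \ref{prop.lift}(i), with probability at most $2^{\Delta^{O(1)}}\beta/H_1$. Hence with probability at least $\beta/4H$ some rescaling of the shifted position wins $w$. Remove the shift by property (b), and take the most popular rescaling.
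\end{proof}

\begin{proposition}[Merging]\label{prop.merge}
Suppose that a position wins $jjw$ with parameters $(k,D,H)$. Then, with cost $H$, it wins $0(j-1)jw$ if $j\geq1$, and $0w$ if $j=0$.
\end{proposition}
\begin{proof}
We may assume $N\succ H$, with any constant we like, since otherwise Opponent has no move in the new game.

Let $j=0$. With no forms, a standard sampler is uniform on a box. Play two of them, $(z,\Psi)$ and $(z',\Psi')$, with dimensions $O(k)$ and lengths $L_1\succ L\succ H$, the first dimension being much the larger. By Lemma \ref{lem.full}(iii) for the empty system, the values of $(z,\Psi z',\Psi\Psi')$ that lead to positions winning $w$ fill a proportion at least $1/H^*$ of a box. This proportion does not depend on the lengths, so Corollary \ref{cor.zero} applies.

Let $j\geq1$. Choose $H_1\succ H$, and take $b$ and $L_0$ from Proposition \ref{prop.lift} for the word $jw$ and the parameters $(k,Dk^{O(1)},H_1)$. Put $L:=H^2L_0$, and choose
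\[
L\prec B\prec R_1\prec H_2\prec H_3\prec L_2\prec B_2\prec R_2\prec R\prec H'.
\]
Play the first move against the standard sampler with data $(b,L,B,R)$. Fix a piece on which a proportion at least $1/2H$ of the cell leads to positions that win $jw$. Let $\mathcal{G}$ be the set of these $(z',\Psi')$. The positions in question are $((\x,\Lambda z),\tilde\Lambda\Psi',L/q')$, where $\tilde\Lambda$ is a fixed multiple of $\Lambda$.

Call a constraint in \eqref{eqn.cell} \emph{high} if $|\mu|=j$, and \emph{low} otherwise. Let $v$ and $v'$ be the products of the bounds in the high and the low constraints. For fixed $z'$, the low constraints concern polar polynomials in $\Psi'$ of degree less than $j$. Take the standard sampler $(\Psi_0,\Phi)$ for their constituents, with $b$ slots in the box of $\Psi'$, parameter $H_2$ and data $(b_2,L_2,B_2,R_2)$. The dimension $b_2=O(k)$ is specified below.

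For uniform $z'$ and $Y\in\bx{L_2}^{b_2\times b}$, the pair $(z',\Psi_0+\Phi Y)$ lies in $\mathcal{G}$ with probability at least $vv'/8H$. This can happen only if $(z',\Psi_0)$ satisfies the doubled low constraints, an event of probability at most $2^{\Delta^{O(1)}}v'$. So, with probability at least $1/B^*$, a proportion at least $v/H_1$ of all $Y$ give pairs in $\mathcal{G}$.

The high constraints say that the coefficients of $P_l(0,\Psi_0t+\Phi Yt)$ are near $\Z$, for the $l$ with $j_l=j$. We claim that, with probability at least $1-1/R_1$, the forms $P_l(0,\Psi_0t+\Phi y)$ are $(B^{1/2},R_1)$-generic, with the widths needed for Proposition \ref{prop.lift}(ii). If they are not, then
\[
\|q\,\xi\cdot P(0,\Phi e_1)\|\leq R_1/L_2
\]
for some $q\leq R_1$ and some non-zero $\xi$ with $|\xi_l|\leq B/\rho_l$. Majorise this event by a Fej\'er kernel, and the density of the sampler by \eqref{eqn.fejer}. The phases in \eqref{eqn.fejer} have degree less than $j$, while $P$ is $(B,R)$-generic and $R\succ R_2$. So by Lemma \ref{lem.weyl}(i) only the constant term of the first kernel matters, and the event has probability at most $2^{\Delta^{O(1)}}R_1/L_2$. Summing over $q$ and $\xi$ proves the claim.

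By Proposition \ref{prop.lift}(ii), with probability at least $1/B^*$ the position
\begin{equation}\label{eqn.mid}
((\x,\Lambda z,\tilde\Lambda\Psi_0),\tilde\Lambda\Phi,L_2)
\end{equation}
wins $jw$ with parameters $(O(k),Dk^{O(1)},H_2)$. These parameters do not depend on $b_2$. We let $b_2$ be the dimension that Proposition \ref{prop.lift} provides for them, with $H_3$ in place of $H_2$. Thus for each $z$ in a set of density at least $1/R^*$ there is a cell $\mathcal{X}_z$ of pairs $(\Psi_0,\Phi)$, a proportion at least $1/H_2$ of which make \eqref{eqn.mid} win. The cell has density at least $1/R^*$ in $\bx{N}^{n\times(b+b_2)}$. It is defined by a box, a residue class to some modulus $q_z$, and $Dk^{O(1)}$ polar polynomials of degree less than $j$.

Player now proceeds as follows. In the move of degree $0$ the slots are $(z,y_0)$, where $y_0$ has $b+b_2$ columns, and the rescaling is trivial. Say that Opponent's directions are $\Theta$. In the next move the slots are $y$, and Player names the constituents of the polynomials defining $\mathcal{X}_z$, composed with $y\mapsto y_0+\Theta y$. Say that Opponent's directions are $\Theta'$, with length $M$.

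The pair $(z,y_0+\Theta y)$ is within $O(1/H')$ of uniform. Shift its last $b_2$ columns by $q_z\Theta\Theta'Y$, where $Y$ has entries in $\bx{M/2}$. The result lies in $\mathcal{X}_z$ only if $y_0+\Theta y$ lies in the cell with doubled box and widths. By Lemma \ref{lem.equi} that cell is at most $2^{\Delta^{O(1)}}$ times as large as $\mathcal{X}_z$. Since $H_3\succ H_2$, the argument of Corollary \ref{cor.zero} now shows that, with probability at least $1/R^*$, the position after the second move wins $jw$.
\end{proof}

\begin{corollary}\label{cor.short}
A position that wins a non-empty word with parameters $(k,D,H)$ also wins $01\cdots s$ with cost $H$.
\end{corollary}
\begin{proof}
Proposition \ref{prop.merge} can be applied after any initial segment of a word. Raise every degree to $s$, and merge the first two letters $s$ until only one is left. It is preceded by a word in smaller letters, which we may assume non-empty by padding. Treat that word in the same way, with $s-1$ in place of $s$, and continue down to $0$. There are $O(1)$ merges in all.
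\end{proof}

\subsection{The iteration}
Fix an $r$-colouring of $\Z$. Let $\mathcal{F}_m$ be the set of linear forms
\[
c^{m-t+1}y_t+\sum_{j<t}a_jc^{m-j}y_j\qquad(0\leq t\leq m,\ a_j\in\bx{p}),
\]
and let $\Pi_m(y)$ be the indicator that their values all have the same colour. The forms are pairwise independent, and if their values are positive then these make up an $(m,p,c)$-set. Moreover $\mathcal{F}_m$ consists of $c$ times the forms in $\mathcal{F}_{m-1}$, and $c$ times the forms
\[
\psi_a(y):=y_m+\sum_{j<m}a_jc^{m-1-j}y_j.
\]
Let $C_1,\dots,C_r$ be the classes of the \textbf{dilated} colouring, which gives $x$ the colour of $cx$.

\begin{theorem}\label{thm.key}
Suppose that $\Delta\geq\exp(\log^C2r)$ for a large enough constant $C$. Then every position wins $01\cdots s$ for the target $(\Pi_m,r^{-O(1)})$, with
\[
k,D\leq\exp(\log^{O(1)}2r)\quad\text{and}\quad\log H\leq\Delta^{\log^{O(1)}2r}\log H_0.
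\]
The bounds on $k$ and $D$ do not depend on $\Delta$.
\end{theorem}

The proof is by induction on $m$, as in \cite{San}, and the next lemma supplies the increment.

\begin{lemma}\label{lem.inc}
Given $\epsilon=r^{-O(1)}$, there are $\epsilon'=r^{-O(1)}$ and $\delta=\exp(-\log^{O(1)}2r)$ with the following property. Let $\Pi(y)$ be the indicator that all the forms in $\mathcal{F}_{m-1}$ take values in $C_i$. Let $\alpha\in[0,1]$. Suppose that, at an offset $\ell$ with entries from $\x$, the function $\Pi$ has average at least $\epsilon$ and $\E_a1_{C_i}\circ\psi_a$ has average at least $\alpha-\delta$. Then the position wins $01\cdots s$ for the target
\[
\{(1_{C_i},\alpha+\delta),\ (\Pi_m,\epsilon')\},
\]
with parameters $(O(1),\log^{O(1)}2r,H_0^*)$.
\end{lemma}
\begin{proof}
We apply Corollary \ref{cor.zero} to the word $1\cdots s$, with $m+1$ slots. The dimension $b$ is then $O(1)$. We may assume that $N\succ L$. Let $z\in\bx{N}^{n\times(m+1)}$ and $\Psi\in\bx{N/L^3}^{n\times b}$ be uniform, and let
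\[
y=\ell+\Lambda z+\Lambda\Psi\tau,\qquad\tau\in\bx{L}^{b\times(m+1)}.
\]
Then $\psi_a(y)$ lies in $\psi_a(\ell+\Lambda z)+\Lambda\Psi\bx{L_a}^b$, where $L_a=L$ if $a=0$ and $L_a$ is a constant multiple of $L$ otherwise. Let $\beta_a$ be the density of $C_i$ on this grid. Then $\E\,\E_a\beta_a\geq\alpha-2\delta$. We shall show that, with probability at least $\delta^{O(1)}$, one of $O(1)$ grids either meets the target with thresholds $\alpha+3\delta$ and $3\epsilon'$, or beats the schedule for it. A target once met can be kept, so this suffices.

We are done if some $\beta_a$ is at least $\alpha+3\delta$ with probability at least $\delta$. Otherwise, with probability $1-O(\delta^{1/2})$, all the $\beta_a$ are at least $\alpha-\delta^{1/2}$. With probability at least $\epsilon/4$ we then also have $\E_\tau\Pi(y)\geq\epsilon/2$. Fix such $z$ and $\Psi$. If $\alpha<\epsilon/4$ then we are done on the grid dilated by $c^m$, because $c^my_0\in\mathcal{F}_{m-1}$.

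So let $\alpha\geq\epsilon/4$, and put $\epsilon':=\frac{\epsilon}{12}(\epsilon/4)^{(2p+1)^m}$. If $\E_\tau\Pi_m(y)\geq3\epsilon'$ then we are done. If not, replace the factors $1_{C_i}(\psi_a)$ by $\alpha$ one at a time. Some count involving $1_{C_i}-\alpha$ is then $\Omega(\epsilon')$ in size. Each variable has a multiple among the forms, so the cutoffs on $\tau$ can be absorbed into the functions. By the generalised von Neumann theorem and Theorem \ref{thm.lss}, on one of the grids $1_{C_i}-\alpha$ has correlation at least $\delta_1=\exp(-\log^{O(1)}2r)$ with a $1$-bounded nilsequence. Rotate this by a phase, take the real part and add $1$. Provided $\delta^{1/2}\leq\delta_1/20$, we obtain a nilsequence $0\leq F(g(t)\Gamma)\leq2$ with
\[
\E_t(1_{C_i}-\alpha)F(g(t)\Gamma)\geq\delta_1/2.
\]

Player can make this nilsequence almost constant in the moves $1,\dots,s$. We follow \cite[\S2]{LSS2}, where the idea is attributed to Green and Tao. Suppose that before move $j$ we have $g\Gamma=\epsilon_1\cdots\epsilon_{j-1}g_j\Gamma$ on the current grid, where $g_j$ is a polynomial sequence with values in $G_j$. Its Mal'cev coordinates modulo $G_{j+1}$ are polynomials of degree at most $j$, and Player names their homogeneous parts. On the sampled grid through the first slot, each coordinate is an integer polynomial plus a polynomial within $1/H$ of a constant in $[0,1]$. Let $\gamma_j$ and $\epsilon_j$ have these two parts as coordinates. Then $\gamma_j$ takes values in $\Gamma$, and $g_{j+1}:=\epsilon_j^{-1}g_j\gamma_j^{-1}$ takes values in $G_{j+1}$.

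At the end $g\Gamma=\epsilon_1\cdots\epsilon_s\Gamma$, and the coordinates of this product are bounded and vary by $O(1/H)$. On bounded coordinates $F$ has Lipschitz constant $\exp(\log^{O(1)}2r)$, by \cite[Appendix B]{Len}. So $F(g\Gamma)$ varies by at most $\delta$ on the last grid. A uniform point of the last grid is almost uniform on the first. Hence $C_i$ has density at least $\alpha+\delta_1/8$ on the last grid with probability $\Omega(\delta_1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.key}]
We have $\Pi_0=1$, so assume the result for $m-1$ and the dilated colouring, with threshold $r\epsilon$. Take $\epsilon'$ and $\delta$ from Lemma \ref{lem.inc}, and put
\[
F(x_1,\dots,x_r,y):=\frac1r\sum_{i=1}^r1_{C_i}(x_i)+\frac2{\epsilon'}\Pi_m(y).
\]
Let $\mathcal{S}(\gamma,\beta)$ be the following statement: whenever $F$ has average $a$ at an offset with entries from $\x$, the position wins $01\cdots s$ for the target $(F,\min\{a+\gamma,\beta\})$.

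\emph{One increment.} Let the offset be $\ell$, and let $\alpha_i$ be the average of $1_{C_i}$ at $\ell_i$. We apply Corollary \ref{cor.zero} to $01\cdots s$ played twice. Let $z$, with one column for each variable of $F$, and $\Psi\in\bx{N/L^3}^{n\times b}$ be uniform. Player first follows the strategy for $m-1$ from the position $(\emptyset,\Lambda\Psi,L)$. With probability at least $1/H$ this ends with a colour $i$, and an offset $\ell'$, at which $\Pi$ has average at least $\epsilon$.

The samplers are standard, so the play so far is independent of $z$. Moreover every integer in it, including the entries of $\ell'$, has the form $\Lambda u$ with $|u|\leq N/L$. So the average of $\E_a1_{C_i}\circ\psi_a$ at the offset $(\ell',\ell_i+\Lambda z_i)$ has expectation $\alpha_i+O(\Delta/L)$ over $z_i$. With probability at least $\delta/2$ it is at least $\alpha_i-\delta$, and then Player continues with Lemma \ref{lem.inc}.

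If that ends with $\Pi_m$ having average at least $\epsilon'$, then $F$ has average at least $2$. Suppose instead that it ends with $1_{C_i}$ having average at least $\alpha_i+\delta$. The whole play is independent of the columns of $z$ other than $z_i$. So, at the offset $\ell+\Lambda z$, the sum of the other terms of $F$ keeps its average in expectation, up to $\Delta^{O(1)}/L$. With probability $\Delta^{-O(1)}$ it loses at most $\delta/2r$. By Corollaries \ref{cor.zero} and \ref{cor.short}, we have proved $\mathcal{S}(\delta/3r,\,2-O(\Delta^{-2}))$.

\emph{Doubling.} Play the strategy for $\mathcal{S}(\gamma,\beta)$ twice, and apply Corollary \ref{cor.short}. This gives $\mathcal{S}(3\gamma/2,\,\beta-O(\Delta^{-2}))$, with $(k,D,H)$ replaced by $(O(k),Dk^{O(1)},H^*)$. After $O(\log(r/\delta))=\log^{O(1)}2r$ rounds we reach $\mathcal{S}(2,3/2)$, with parameters of the stated size. Apply this at the offset $0$. If $F$ has average at least $3/2$, then $\Pi_m$ has average at least $\epsilon'/4$, which completes the induction.
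\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $\Delta=\exp(\log^{O(1)}2r)$ large enough for Theorem \ref{thm.key} with $2r+1$ colours, and put $H_0:=\max\{e^\Delta,\log N\}$. The resulting $H$ has $\log H\leq\exp(\log^{O(1)}2r)\log H_0$. So there is an integer $N\leq\exp(\exp(\log^{O(1)}2r))$ with $N\succ H$. Put $M:=N^2$.

Given an $r$-colouring of $[M]$, copy it to $-[M]$ using $r$ new colours, and give all remaining integers one further colour. Play $01\cdots s$ from the position $(\emptyset,\mathrm{id},N)$, against standard samplers with $b=1$ and with each length $\succ$ the next. The probability that some $\Psi$ is zero is less than $1/H$. So some final position has $\Lambda\neq0$ and meets the target. Its length is at least $H$, so there is a $y$ with $\Pi_m(y)=1$ and $y_0\neq0$. Also $|c^{m+1}y_0|\leq H^*N\leq M$. Therefore the values of the forms in $\mathcal{F}_m$ all lie in one class of $[M]$, or all lie in one class of $-[M]$. Replacing $y$ by $-y$ if necessary, they are a monochromatic $(m,p,c)$-set in $[M]$.
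\end{proof}

We close by noting what keeps the argument from giving $\exp(r^{O_A(1)})$. Theorem \ref{thm.lss} makes the number of increments quasipolynomial, but polynomially many would not be enough. Each doubling multiplies $\log H$ by $\Delta^{O(1)}$, and so even $O(\log r)$ doublings cost more than a power of $r$.

\end{document}
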